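\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Paneitz type equations without symmetry]{Multiplicity for Paneitz type equations and constant $Q$-curvature metrics without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta^2u-\alpha\Delta u+\beta(u-u^q)=0$, $\alpha^2\ge4\beta>0$, on a closed manifold $(M^n,g)$. Julio-Batalla and Petean obtained one solution for each unstable nonconstant invariant mode of the solution $1$, assuming that $M$ has an isoparametric function with a reflection symmetry. We remove the symmetry, obtain two solutions for each mode, and prove multiplicity for every $q>1$. We then remove the isoparametric function. On every closed manifold of dimension $n\ge2$, for subcritical $q$ and $\beta/\alpha^2$ bounded below, the number of solutions grows faster than the full Morse index of $1$. The proof includes the nondegeneracy of the Euclidean ground states. As an application, if $(X,g_X)$ is a closed positive Einstein manifold of dimension at least $3$ and $(M^n,g)$ is arbitrary, the number of non-homothetic constant $Q$-curvature metrics conformal to $g+\delta g_X$ grows faster than $\delta^{-n/2}$ as $\delta\to0$.
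\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge2$, and let $\Delta=\operatorname{div}\nabla$. Put $p(m)=\frac{m+4}{m-4}$ for $m>4$, $p(m)=\infty$ for $m\le4$, and $p^*=p(n)$. This article is about the number of positive solutions of the \emph{Paneitz type equation}
\begin{equation}\label{P}
\Delta^2u-\alpha\Delta u+\beta(u-u^q)=0,\qquad \alpha,\beta>0,\quad q>1 .
\end{equation}

The equation comes from conformal geometry. The $Q$-curvature and the Paneitz operator of a metric $\g$ in dimension $N\ge5$ are
\begin{equation}\label{Q}
\begin{aligned}
Q_\g&=-\frac{\Delta\scal}{2(N-1)}-\frac{2|\mathrm{Ric}|^2}{(N-2)^2}+\frac{N^3-4N^2+16N-16}{8(N-1)^2(N-2)^2}\scal^2,\\
P_\g\psi&=\Delta^2\psi+\operatorname{div}\Big(\frac{4\,\mathrm{Ric}(\nabla\psi)}{N-2}-\frac{N^2-4N+8}{2(N-1)(N-2)}\scal\nabla\psi\Big)+\frac{N-4}2Q_\g\psi .
\end{aligned}
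\end{equation}
The metric $u^{4/(N-4)}\g$ has constant $Q$-curvature $Q$ exactly when $P_\g u=\frac{N-4}2Q\,u^{p(N)}$. On a product of Einstein manifolds, for functions of one factor, this has the form \eqref{P}.

J. V\'etois \cite{Ve} proved uniqueness in the conformal class of a positive Einstein metric other than the round one. R. Bettiol, P. Piccione and Y. Sire \cite{BPS} obtained non-uniqueness by local bifurcation. For an arbitrary $(M,g)$ and a positive Einstein manifold $(X,g_X)$, S. Alarc\'on, J. Petean and C. Rey \cite{APR} found $\operatorname{cat}(M)$ solutions on $(M\times X,g+\delta g_X)$ for small $\delta$. Concentrating solutions were constructed in \cite{AMMR}.

The closest work is that of J. Julio-Batalla and J. Petean \cite{JP}. Suppose that $M$ has a proper isoparametric function, with focal submanifolds $M_0,M_1$ of codimensions $m_0,m_1\ge2$ at distance $D$. A function is \emph{invariant} if it depends only on the distance $t\in[0,D]$ to $M_0$. On such functions $\Delta$ acts as $Lu=u''+hu'$, where $h$ is the mean curvature of the level sets. Let $0=\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $-L$, and assume
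\begin{equation}\label{cond}
\lambda_i^2+\alpha\lambda_i<(q-1)\beta .
\end{equation}
Theorem 1.1 of \cite{JP} gives a positive invariant solution with $k+1$ critical points in $[0,D]$ for each $1\le k\le i$. It requires $h(D-t)=-h(t)$ and $\alpha^2>4\beta$, and its proof uses $q<p^*$.

Say that a positive invariant function $u$ has \emph{type} $(k,\sigma)$, $\sigma=\pm1$, if on $[0,D]$ it takes the value $1$ exactly $k$ times, it has exactly $k+1$ critical points, and $\sigma(u(0)-1)>0$. Put $p_j=p(m_j)\ge p^*$. In Section 4 we prove the following, with no condition on $h$.

\begin{theorem}\label{A}
Assume $\alpha^2\ge4\beta$ and \eqref{cond}. Let $1\le k\le i$ and $\sigma=\pm1$. Suppose that $q<p_0$ if $\sigma=1$, and that $q<p_1$ if $(-1)^k\sigma=1$. Then \eqref{P} has a solution of type $(k,\sigma)$. In particular, the number of nonconstant positive invariant solutions is at least
\[
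2i\ \text{ if } q<\min(p_0,p_1),\qquad i\ \text{ if } q<\max(p_0,p_1),\qquad \lfloor i/2\rfloor\ \text{ for every } q>1 .
\]
\end{theorem}

Neither the condition on $\alpha,\beta$ nor the one on $q$ can be dropped.

\begin{proposition}\label{sharp}
Fix $\theta>0$ and $q>1$, and let $4\beta=\theta\alpha^2$.
\begin{enumerate}
\item[(a)] If $\theta>1$ and $k$ is given, then for large $\alpha$ there is no solution of type $(k,\pm1)$.
\item[(b)] Let $M$ be the round sphere, $n\ge5$, with a linear isoparametric function, so that $p_0=p_1=p^*$. If $\theta<1$ and $q\ge p^*$, then for large $\alpha$ there is no solution of type $(1,\pm1)$.
\end{enumerate}
\end{proposition}

Theorem \ref{A} still needs an isoparametric function, and for fixed $\beta/\alpha^2$ it gives a number of solutions of order $\alpha^{1/2}$. One would like the same count on an arbitrary manifold, with the whole spectrum $0=\mu_0<\mu_1\le\mu_2\le\cdots$ of $-\Delta$ in place of the $\lambda_i$. Our main result shows that for large $i$ this is true, and that there are even more solutions.

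\begin{theorem}\label{B}
Let $(M^n,g)$ be any closed connected manifold, $n\ge2$, and let $1<q<p^*$, $0<\theta\le1$. For every $A>0$ there is $\alpha_A$ with the following property. If $\alpha\ge\alpha_A$ and $\theta\alpha^2\le4\beta\le\alpha^2$, then \eqref{P} has at least $A\alpha^{n/2}$ positive solutions, no two of which differ by an isometry of $M$.

In particular, for such ratios $\beta/\alpha^2$ and all large $i$, the inequality $\mu_i^2+\alpha\mu_i<(q-1)\beta$ implies that there are at least $Ai$ such solutions.
\end{theorem}

The last assertion follows from the first, since $\mu_i<(q-1)\alpha/4$ and Weyl's law give $i\le C\alpha^{n/2}$. The threshold $\alpha_A$ is not explicit, and we do not treat the regime $\beta/\alpha^2\to0$.

The solutions in Theorem \ref{B} are sums of many copies of a ground state in $\re^n$. We need its nondegeneracy, which was known for $n=1$ \cite{AT} and in perturbative regimes \cite{BCSN}. In Section 5 we prove it for all $n\ge2$ and $\alpha^2\ge4\beta$. In Section 6 we carry out a finite dimensional reduction with estimates independent of the number of peaks. The idea of maximizing the reduced energy and comparing $k$ with $k+1$ peaks comes from work on the second order Neumann problem by F.-H. Lin, W.-M. Ni and J. Wei \cite{LNW} and by W. Ao, J. Wei and J. Zeng \cite{AWZ}. For a fixed number of peaks in Yamabe type equations see \cite{DMP,RR,RV}. Maximization alone would give $c\,\alpha^{n/2}$ solutions for some small $c>0$. To go further we show that the almost maximizing configurations form a set of large Lusternik--Schnirelmann category.

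The geometric consequence is the following.

\begin{theorem}\label{C}
Let $(M^n,g)$ be any closed connected manifold, $n\ge2$, and let $(X^m,g_X)$ be a closed connected Einstein manifold of positive scalar curvature. Assume $m\ge3$, or $m=2$ and $n\ge7$. Let $\mathcal N(\delta)\le\infty$ be the number of homothety classes of constant $Q$-curvature metrics conformal to $g+\delta g_X$. Then $\delta^{n/2}\mathcal N(\delta)\to\infty$ as $\delta\to0$.
\end{theorem}

Under these hypotheses the bound of \cite{APR} is $\operatorname{cat}(M)$ solutions. The bound of \cite{JP} has order $\delta^{-1/2}$ and requires $M$ to be Einstein with a symmetric isoparametric function. For the example $\mathbb S^3\times\mathbb S^3$ discussed there, Theorem \ref{C} gives growth faster than $\delta^{-3/2}$.

\section{The equation for invariant functions}

We recall some facts from \cite{Wa} and \cite[Sections 2 and 5]{JP}. A function $F$ is isoparametric if $|\nabla F|^2$ and $\Delta F$ are smooth functions of $F$. Its regular level sets are tubes around the focal submanifolds, where $F$ is extremal. It is proper if $m_0,m_1\ge2$. If $H(t)$ is the volume of the tube of radius $t$ around $M_0$, then $Lu=H^{-1}(Hu')'$. The quotients $H(t)/t^{m_0-1}$ and $H(t)/(D-t)^{m_1-1}$ have positive limits at $0$ and $D$ respectively.

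We identify invariant functions with functions on $[0,D]$; their regularity is measured on $M$. An invariant $C^2$ function satisfies $u'(0)=u'(D)=0$, $Lu(0)=m_0u''(0)$ and $Lu(D)=m_1u''(D)$. The resolvents of $\Delta$ preserve invariant functions. Each $\lambda_k$ is simple, and the eigenfunction $\varphi_k$ with $\varphi_k(0)=1$ has exactly $k$ zeros.

Let $K(t,s)=H(s)\int_s^tH^{-1}$. For $0<s\le t\le T<D$ we have $0\le K(t,s)\le C_T(t-s)$. Integrating twice,
\begin{equation}\label{volt}
u(t)=u(t_0)+u'(t_0)K(t,t_0)+\int_{t_0}^tK(t,s)Lu(s)\,ds,\qquad t_0\le t<D,
\end{equation}
where the middle term is absent if $t_0=0$. Exchanging $M_0$ and $M_1$ gives another operator of the same kind. So every statement proved at one end has a counterpart at the other, whether or not $h$ is antisymmetric.

When $\alpha^2\ge4\beta$ we write $\alpha=c+d$, $\beta=cd$, $0<c\le d$, and \eqref{P} becomes
\begin{equation}\label{fact}
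(c-\Delta)(d-\Delta)u=\beta u^q .
\end{equation}
As in \cite{DHL}, the maximum principle then shows that nonnegative solutions are positive or zero.

\section{Nodal structure and bounds for invariant solutions}

Put $\omega(u)=(u^q-u)/(u-1)$, with $\omega(1)=q-1$. This function is smooth and positive for $u>0$. If $u$ is a positive invariant solution, then $y=u-1$ solves a linear equation
\begin{equation}\label{lin}
L^2y-\alpha Ly=\Omega y,\qquad \Omega>0\text{ continuous},
\end{equation}
with $\Omega=\beta\omega(u)$. The next lemma is a linear, two-sided version of the sign arguments in \cite[Section 3]{JP}.

\begin{lemma}\label{cone}
Let $y\not\equiv0$ be an invariant $C^4$ solution of \eqref{lin} and let $v=Ly$. There is no point of $[0,D)$ where $y,y',v,v'\ge0$, and no point of $(0,D]$ where $y,-y',v,-v'\ge0$.
\end{lemma}

\begin{proof}
Suppose $y,y',v,v'\ge0$ at $t_0<D$. By \eqref{volt}, the equations $Ly=v$, $Lv=\alpha v+\Omega y$ form a Volterra system with nonnegative kernel and nonnegative data. Its Neumann series shows that $y,v\ge0$ on $[t_0,D)$. Then $Hv'$ is nonnegative and nondecreasing there, and it tends to $0$ at $D$. Hence $\alpha v+\Omega y=0$, so $y=0$ on $[t_0,D)$, and $y\equiv0$ by uniqueness for ordinary differential equations. For the second assertion exchange $M_0$ and $M_1$.
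\end{proof}

\begin{lemma}\label{nodal}
With $y$ as above, $y\,Ly<0$ at every critical point in $[0,D]$. Thus $y(0)y(D)\ne0$, the zeros of $y$ are simple, and its critical points are nondegenerate. If $y$ has $k$ zeros, it has $k+1$ critical points.
\end{lemma}

\begin{proof}
Suppose $y'=0$ and $yv\ge0$ at some point. Replacing $y$ by $-y$ we may assume $y,v\ge0$ there. Either sign of $v'$ contradicts Lemma \ref{cone}; at the endpoints $v'=0$. So the critical points are nondegenerate and are alternately positive maxima and negative minima. There is exactly one zero between two consecutive ones.
\end{proof}

\begin{lemma}\label{bound}
Given $\alpha$ and $q$, there is $C$ with the following property. Let $u$ be a positive invariant solution with $0<\beta\le\alpha^2/4$. Suppose that $q<p_0$ if $u(0)>1$, and that $q<p_1$ if $u(D)>1$. Then $\beta\|u\|_\infty^{q-1}\le C$.
\end{lemma}

\begin{proof}
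By \eqref{fact}, $v=(c-L)u$ is positive. Hence $Lu\le\alpha u$ and $Lv\le\alpha v$. By \eqref{volt} and Gronwall's inequality, $u\le Cu(0)$ and $v\le Cv(0)$ on $[0,D/2]$, and likewise at the other end. If the lemma fails, we may therefore assume that $\ep^{-4}:=\beta u(0)^{q-1}\to\infty$ along a sequence of solutions. Then $u(0)\to\infty$, so $q<p_0$.

Let $W(r)=u(\ep r)/u(0)$ and $V(r)=\ep^2v(\ep r)/u(0)$. With $L_\ep$ the rescaled operator,
\[
L_\ep W=\ep^2cW-V,\qquad L_\ep V=\ep^2dV-W^q .
\]
On $[0,D/2\ep]$ we have $0<W\le C$ and $0<V\le CV(0)$. The second equation and \eqref{volt} give $V\ge V(0)-C$ on $[0,1]$. The first equation and $W(1)>0$ then bound $V(0)$. Passing to the limit in \eqref{volt}, we get radial functions $W,V\ge0$ on $\re^{m_0}$ with $-\Delta W=V$, $-\Delta V=W^q$ and $W(0)=1$.

If $m_0\ge5$ this contradicts \cite[Theorem 1.4]{Lin}: for $1<q<p(m_0)$, the only nonnegative solution of $\Delta^2W=W^q$ in $\re^{m_0}$ is $0$. If $m_0\le4$, note that $-r^{m_0-1}V'$ is positive and nondecreasing. Thus $V(r)\ge\int_r^{2r}(-V')\ge c'r^{-2}$ for $r\ge1$, with $c'>0$. Then $-W'\ge rV/m_0\ge c'/(m_0r)$, and $W$ becomes negative.
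\end{proof}

We will use the following remark several times.

\begin{lemma}\label{mono}
Let $(\Theta w')'=\Xi\,G$ on an open interval, where $\Theta,\Xi>0$ and $\Theta w'\to0$ at both ends. If $G$ is nondecreasing on every subinterval where $w'>0$, then $w'\le0$.
\end{lemma}

\begin{proof}
On a component of $\{w'>0\}$ the function $\Theta w'$ is positive and tends to $0$ at both ends. So $G$ is positive at some point and negative at a later one, which is impossible.
\end{proof}

\section{Bifurcation}

We fix $\alpha$ and replace $\beta$ by a parameter $b\in(0,\beta)$. The argument is a degree theoretic form of Rabinowitz's alternative \cite{Ra}, with the amplitude at $M_0$ as homotopy parameter. For second order analogues with supercritical exponents see \cite{BJP,BGT}.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose there is no solution of type $(k,\sigma)$. Let $\mathcal A=L^2-\alpha L$ and $\beta_k=(\lambda_k^2+\alpha\lambda_k)/(q-1)<\beta$. Let $\mathcal O$ be the set of $(z,b,r)\in C^1[0,D]\times(0,\beta)\times[0,\infty)$ such that $u=1+\sigma rz$ is positive and $z$ has exactly $k$ zeros, all simple and interior. It is relatively open. Let $\Sigma\subset\mathcal O$ be the zero set of
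\[
\Psi(z,b,r)=\Big(z-(\tfrac\alpha2-L)^{-2}\big[(\tfrac{\alpha^2}4+b\,\omega(u))z\big],\ z(0)-1\Big),
\]
which is a compact perturbation of the identity in $(z,b)$. On $\Sigma$ we have
\begin{equation}\label{z}
\mathcal Az=b\,\omega(u)z,\qquad z(0)=1 .
\end{equation}
If $r>0$, Lemma \ref{nodal} shows that $u$ is a solution of type $(k,\sigma)$ with parameter $b$. If $r=0$, then $(z,b)=(\varphi_k,\beta_k)$.

We claim that $\Sigma$ is compact. Take a sequence $(z_l,b_l,r_l)$ in $\Sigma$. The numbers $u_l(0)-1$ and $u_l(D)-1$ vanish or have signs $\sigma$ and $(-1)^k\sigma$. So Lemma \ref{bound} bounds $a_l=b_l\|u_l\|_\infty^{q-1}$ from above. Since $z_l$ changes sign and $\ker\mathcal A$ consists of constants,
\[
\|z_l\|_\infty\le\operatorname{osc}z_l\le C\|\mathcal Az_l\|_\infty\le Ca_l\|z_l\|_\infty .
\]
Here we used $\|u_l\|_\infty\ge1$. Along a subsequence, $a_l\to a>0$ and $b_l\to b\in[0,\beta]$. By elliptic estimates $u_l/\|u_l\|_\infty$ converges to some $W\ge0$ with $\max W=1$ and $\mathcal AW+bW=aW^q$. Integration over $M$ shows that $b>0$. Hence $u_l$ converges to a nonzero nonnegative solution $u$, which is positive because $\alpha^2\ge4b$.

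Next, a subsequence of $z_l/\|z_l\|_\infty$ converges in $C^1$ to a nontrivial solution $y$ of $\mathcal Ay=b\,\omega(u)y$. By Lemma \ref{nodal}, $y(0)y(D)\ne0$ and the zeros of $y$ are simple, so there are $k$ of them. Thus $z_l\to z=y/y(0)$ and $r_l\to r=\sigma(u(0)-1)$, and \eqref{z} holds. Finally $b\ne\beta$: for $r>0$ this is our assumption, and for $r=0$ we have $b=\beta_k$. The claim follows.

The Leray--Schauder degree of $\Psi(\cdot,\cdot,r)$ on the slice of $\mathcal O$ is therefore independent of $r$, and it is $0$ for large $r$. At $r=0$ the only zero is $(\varphi_k,\beta_k)$. An element $(\dot z,\dot b)$ of the kernel of the derivative satisfies
\[
(\mathcal A-(q-1)\beta_k)\dot z=(q-1)\dot b\,\varphi_k,\qquad\dot z(0)=0 .
\]
Pairing with $\varphi_k$ gives $\dot b=0$. Then $\dot z$ is a multiple of $\varphi_k$, so $\dot z=0$. The degree is $\pm1$, a contradiction.

For the count, use both signs if $q<\min(p_0,p_1)$. Use $\sigma=(-1)^{k+1}$ if $q<p_0$, and $\sigma=-1$ if $q<p_1$. For even $k$ and $\sigma=-1$ there is no restriction on $q$.
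\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Suppose $u_l$ has type $(k,\pm1)$ and $\alpha_l\to\infty$. Along a subsequence there is a fixed compact interval in $(0,D)$ on which each $u_l$ is monotone and $u_l\ne1$. In the variable $\beta_l^{1/4}t$ its length tends to infinity. The equation reads $\mathcal P_lu_l=u_l^q$, where the coefficients of $\mathcal P_l$ converge uniformly, with their derivatives, to those of $y''''-ay''+y$, and $a=2/\sqrt\theta<2$.

Testing with a high power of a cutoff function and using H\"older's inequality, we bound $\int u_l^q$ on unit intervals away from the ends. By monotonicity $u_l$ is uniformly bounded away from the ends. So its oscillation tends to $0$ on suitable subintervals whose length tends to infinity. After centering these at $0$, a subsequence converges locally uniformly to a constant $u_\infty$, which must be $0$ or $1$.

The function $|u_l-u_\infty|$ solves a linear equation. Dividing it by the norm of its Cauchy data at $0$, we obtain in the limit a function $y\ge0$, $y\not\equiv0$, on $\re$. If $u_\infty=0$, then $y''''-ay''+y=0$. The characteristic roots are $\pm\mu\pm i\nu$ with $\mu,\nu>0$, so $y$ changes sign, a contradiction. If $u_\infty=1$, then $y''''-ay''=(q-1)y$, with roots $\pm\mu,\pm i\nu$. Since $y\ge0$, it grows exponentially in one direction. So $y,\pm y',y'',\pm y'''$ are all positive at some point, for one choice of sign. For large $l$ this contradicts Lemma \ref{cone}.

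(b) By reflection we may assume that $u$ is decreasing in $t$. Then $v=(c-L)u>0$ satisfies $(Hv')'=H(dv-\beta u^q)$, so it is nonincreasing by Lemma \ref{mono}. Let $f=\cos t$ and $\dot u=\langle\nabla f,\nabla u\rangle-\frac{n-4}2fu$. The Paneitz operator of the sphere has the form $P_S=\Delta^2-\alpha_S\Delta+\beta_S$. Its conformal covariance under the flow of $\nabla f$ gives $\int\dot uP_Su=0$. Using $\nabla^2f=-fg$ and integrating by parts,
\[
\int\dot u\,u^s=\Big(\frac n{s+1}-\frac{n-4}2\Big)\int fu^{s+1},\qquad
-\int\dot u\,\Delta u=\int fuv-\Big(c+\frac{n(n-2)}4\Big)\int fu^2 .
\]
Multiplying \eqref{P} by $\dot u$, we get
\[
(\alpha-\alpha_S)\int fuv+B\int fu^2+\beta\Big(\frac{n-4}2-\frac n{q+1}\Big)\int fu^{q+1}=0,
\]
where $B=2(\beta-\beta_S)-(\alpha-\alpha_S)\big(c+\frac{n(n-2)}4\big)=c(d-c)+O(\alpha)$. As $\theta<1$, $c(d-c)$ is a fixed positive multiple of $\alpha^2$. For large $\alpha$ the first two coefficients are positive, and the third is nonnegative since $q\ge p^*$. The three integrals are positive because $uv$, $u^2$ and $u^{q+1}$ are decreasing. This is a contradiction.
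\end{proof}

\section{The limit equation in $\re^n$}

Let $n\ge2$, $1<q<p^*$ and $0<\tau\le1$. Put $A_t=1-t\Delta$ and $P_0=A_1A_\tau$. The fundamental solution $\Gamma$ of $P_0$ is a positive mixture of Gaussians. It is positive, radial and strictly decreasing, and $\int\Gamma e^{s|x|}<\infty$ for $s<1$. A \emph{ground state} is a positive, radially nonincreasing solution of
\begin{equation}\label{U}
P_0U=U^q
\end{equation}
which minimizes $\int uP_0u/\|u\|_{q+1}^2$ among radial functions in $H^2$.

Ground states exist \cite{BN}; here is a short argument. The embedding $H^2_{\rm rad}\subset L^{q+1}$ is compact, so the dual problem of maximizing $\int f\,(\Gamma*f)$ over radial $f$ with $\|f\|_{(q+1)/q}=1$ has a solution. By Riesz's rearrangement inequality we may take $f$ nonnegative and nonincreasing. A multiple of $\Gamma*f$ is then a ground state.

Fix a ground state $U$. By the usual subcritical bootstrap it is smooth and tends to $0$ at infinity. Moreover,
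\begin{equation}\label{decay}
|\nabla^lU|\le C_se^{-s|x|}\quad(s<1,\ l\le4),\qquad U\ge C_s^{-1}e^{-s|x|}\quad(s>1).
\end{equation}
For the upper bound, multiply $U=\Gamma*(U^{q-1}U)$ by $e^{s\min(|x|,R)}$ and use that $U^{q-1}$ is small outside a fixed ball. This gives a bound independent of $R$, and interior estimates control the derivatives. The lower bound follows from $A_1U=A_\tau^{-1}U^q>0$ and the decay rate of the kernel of $A_1^{-1}$.

\begin{theorem}\label{ND}
We have $U'(r)<0$ for $r>0$. The only bounded solutions of $P_0\phi=qU^{q-1}\phi$ are the directional derivatives $\partial_aU$, $a\in\re^n$.
\end{theorem}

As in \cite{FLS}, we play a single sign change against the scaling identity. The additional ingredient is the monotonicity of $A_tU/U$.

\begin{proof}
The operator $T\phi=q\,\Gamma*(U^{q-1}\phi)$ is compact, self-adjoint and nonnegative on $\mathcal H=L^2(U^{q-1}dx)$. We have $TU=qU$ and $T\partial_aU=\partial_aU$. Bounded solutions are fixed points of $T$, and eigenfunctions with nonzero eigenvalue are smooth, bounded and in $H^4$. The second variation at the minimizer gives $\int\phi P_0\phi\ge q\int U^{q-1}\phi^2$ for radial $\phi\perp U$ in $\mathcal H$. Hence $T\le1$ on that subspace.

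\emph{Step 1: reduction to radial functions.} Let $\sigma_e$ be the reflection in $e^\perp$, $|e|=1$. On $\sigma_e$-odd functions, viewed on the half-space $\{x\cdot e>0\}$, $T$ has the positive kernel $q(\Gamma(x-y)-\Gamma(x-\sigma_ey))$. The eigenfunction $-\partial_eU$ is nonnegative there, so it is positive, and $U'<0$. By the Perron--Frobenius theorem its eigenvalue $1$ is simple among odd functions. Thus a fixed point of $T$ orthogonal to all $\partial_eU$ is even under every $\sigma_e$, hence radial. Suppose that $\phi\ne0$ is a radial fixed point. Note that $\int U^q\phi=0$.

\emph{Step 2: $A_1U/U$ and $A_\tau U/U$ are positive and strictly decreasing.} Let $w=A_1U/U>0$. From \eqref{U},
\[
\tau\,(r^{n-1}U^2w')'=r^{n-1}U^2\big(\tau w^2+(1-\tau)w-U^{q-1}\big).
\]
Lemma \ref{mono} gives $w'\le0$. Since $U'<0$, the equation shows that $w$ is not constant on any interval. Finally $A_\tau U/U=\tau w+1-\tau$.

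\emph{Step 3: resolvents preserve monotone quotients.} Let $a,b$ be continuous, radial and exponentially decaying, with $b>0$ and $a/b$ nonincreasing. Put $Y=A_t^{-1}b$ and $w=A_t^{-1}a/Y$. Then
\[
t\,(r^{n-1}Y^2w')'=r^{n-1}bY(w-a/b),
\]
and $w$ is nonincreasing by Lemma \ref{mono}. Applying this twice, if $f$ is bounded, continuous and nonincreasing, then so is $T(Uf)/U=qP_0^{-1}(U^qf)/P_0^{-1}(U^q)$.

\emph{Step 4: we may assume that $\phi/U$ is nonincreasing.} The integral $\int_{B_R}U^q\phi$ does not vanish for all $R$. So there is a bounded continuous nonincreasing $f$ with $\int U^qf\phi\ne0$. Adding a constant to $f$, we arrange that $Uf\perp U$. Then $T^l(Uf)$ converges in $\mathcal H$ to the projection of $Uf$ on the radial fixed points. This projection is not zero, and by Step 3 its quotient by $U$ is nonincreasing. We replace $\phi$ by it.

\emph{Step 5: the contradiction.} By Step 3,
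\[
\frac{A_1\phi}{A_1U}=\frac{qA_\tau^{-1}(U^{q-1}\phi)}{A_\tau^{-1}(U^q)}
\]
is nonincreasing. Also $A_1\phi\not\equiv0$ and $\int A_1\phi\,A_\tau U=\int\phi U^q=0$. So there is $r_0$ with $A_1\phi\ge0$ for $r<r_0$ and $A_1\phi\le0$ for $r>r_0$. By Step 2,
\[
\int UA_1\phi=\int A_1\phi\,A_\tau U\Big(\frac U{A_\tau U}-\frac U{A_\tau U}(r_0)\Big)<0 .
\]
Exchanging $A_1$ and $A_\tau$ gives $\int UA_\tau\phi<0$. On the other hand $[A_t,x\cdot\nabla]=2(A_t-1)$, so
\[
(P_0-qU^{q-1})(x\cdot\nabla U)=4U^q-2A_1U-2A_\tau U .
\]
Pairing with $\phi$ gives $\int U(A_1\phi+A_\tau\phi)=0$, a contradiction.
\end{proof}

\section{Positive solutions on an arbitrary closed manifold}

Keep $n,q,\tau,U$ as in Section 5. Let $g_j=\ep_j^{-2}g$ with $\ep_j\to0$. Let $P_j$ be symmetric operators on $(M,g_j)$ with smooth coefficients, each equal to a positive multiple of $\Delta_{g_j}^2$ plus lower order terms. Assume:
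\begin{enumerate}
\item[(P1)] In $g_j$-normal coordinates the coefficients of $P_j$ converge to those of $P_0$ in $C^\infty_{\rm loc}(\re^n)$, uniformly in the center and the frame.
\item[(P2)] If $u\in C^4(M)$ and $P_ju\ge0$, then $u>0$ or $u\equiv0$.
\end{enumerate}
Distances, integrals and norms now refer to $g_j$, and we write $P=P_j$. Put $f(t)=t_+^{q+1}/(q+1)$ and $J(u)=\int\frac12uPu-f(u)$.

\begin{theorem}\label{gen}
Let $A>0$ and $N_0\in\mathbb N$. For every large $j$, either $J$ takes at least $A\ep_j^{-n}$ different values on the positive solutions of $Pu=u^q$, or these solutions contain a compact subset of $C(M)$ of covering dimension greater than $N_0$.
\end{theorem}

We use a separation parameter $\rho$. \emph{All statements below hold for $\rho$ large and $j\ge j(\rho)$. The constants $C$ do not depend on $\rho$, on $j$, or on the number and position of the peaks.}

Let $\mathcal X_k$ be the compact space of $k$-element subsets $\xi\subset M$ whose points are at mutual distance at least $\rho$. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Set
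\[
U_x=\chi(r/\rho)U(r),\quad r=d(x,\cdot),\qquad w_\xi=\sum_{x\in\xi}U_x .
\]
By volume comparison each point lies in at most $C$ of the supports. Let $\bar q=\min(q,2)$, fix $s<1$ with $s\bar q>1$, and put $\eta=e^{-s\bar q\rho/2}\ge e^{-s\rho}$. Then
\begin{equation}\label{err}
\|PU_x-U_x^q\|_\infty\le C\eta^2,\qquad\|Pw_\xi-w_\xi^q\|_\infty\le C\eta .
\end{equation}
The first bound follows from \eqref{decay} and (P1). For the second, consider a point whose nearest peak $x$ is at distance $r$. The other peaks are at distance at least $\max(r,\rho-r)$. At that point
\[
0\le w_\xi^q-\sum_{y\in\xi}U_y^q\le qw_\xi^{q-1}(w_\xi-U_x)\le Ce^{-s[(\bar q-1)r+\max(r,\rho-r)]}\le C\eta .
\]

Fix a smooth nonincreasing function $\zeta\ge0$, equal to $1$ near $0$ and supported in $[0,1)$. We also regard it as a radial function on $\re^n$. Then
\begin{equation}\label{gam}
\int_{\re^n}\partial_a\zeta\,\partial_bU=-\nabla^2(\zeta*U)(0)(a,b)=\gamma\langle a,b\rangle,\qquad\gamma>0 .
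\end{equation}
On $M$ define $\bar u(x)=\int\zeta(d(x,y))u(y)\,dy$. For $a\in T_xM$ let $Z_{x,a}$ be the derivative of $\zeta(d(x,\cdot))$ with respect to $x$ in the direction $a$. Thus $d\bar u_x(a)=\int uZ_{x,a}$, and $Z_{x,a}=-\partial_a\zeta$ in normal coordinates at $x$.

Let $\mathcal Z_\xi$ be the span of the $Z_{x,a}$, $x\in\xi$, and let $\Pi$ be the $L^2$ projection onto it. The equation $\Pi u=0$ says that the points of $\xi$ are critical for $\bar u$. Since $\Pi$ acts separately on the disjoint balls $B(x,1)$, the operators $\Pi$, $P\Pi$ and $\Pi P$ have norm at most $C$ on $L^2$ and on $L^\infty$. By \eqref{decay} and the oddness of $\partial_a\zeta$, we have $\|\Pi w_\xi\|_\infty\le C\eta$.

\begin{lemma}\label{linear}
There is $\nu>0$ such that, if $\|V-qw_\xi^{q-1}\|_\infty\le\nu$ and $r\in\{2,\infty\}$, then
\[
\|\phi\|_r+\|P\phi\|_r\le C\big(\|(1-\Pi)(P-V)\phi\|_r+\|\Pi\phi\|_r\big).
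\]
Moreover $(1-\Pi)(P-V)$ is invertible on $\mathcal Z_\xi^\perp$.
\end{lemma}

\begin{proof}
By the bounds on $\Pi$, $P\Pi$ and $\Pi P$, it suffices to estimate $\|\phi\|_r$ when $\Pi\phi=0$ and $V=qw_\xi^{q-1}$. Suppose this fails for $r=\infty$. Then there is a sequence with $\rho\to\infty$, $j\to\infty$ as fast as we wish, and
\[
\|\phi\|_\infty=|\phi(y)|=1,\qquad\Pi\phi=0,\qquad(P-V)\phi=z+o(1)\ \text{ in }L^\infty,
\]
where $z=\Pi(P-V)\phi$ is bounded. Interior estimates give $C^3_{\rm loc}$ limits in normal coordinates.

If $d(y,\xi)\to\infty$, center the coordinates at $y$. The limit is a bounded nonzero solution of $P_0\phi=0$, which is impossible. Otherwise center them at the point of $\xi$ nearest to $y$. The limit $\phi\not\equiv0$ is bounded and satisfies $(P_0-qU^{q-1})\phi=\partial_a\zeta$ for some $a$, and $\int\phi\,\partial_b\zeta=0$ for all $b$. Pairing the equation with $\partial_aU$ gives $a=0$, by \eqref{gam}. Theorem \ref{ND} gives $\phi=\partial_bU$, and \eqref{gam} gives $b=0$, a contradiction.

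The operator $(1-\Pi)(P-V)$ is self-adjoint on $\mathcal Z_\xi^\perp$, with compact resolvent and bounded eigenfunctions. The $L^\infty$ estimate shows that its eigenvalues have modulus at least $1/C$. This gives the $L^2$ estimate and the invertibility.
\end{proof}

\begin{lemma}\label{red}
For each $\xi\in\mathcal X_k$ there is $u_\xi$ with $\Pi u_\xi=0$, $z_\xi:=Pu_\xi-(u_\xi)_+^q\in\mathcal Z_\xi$, and
\begin{equation}\label{small}
\|u_\xi-w_\xi\|_\infty+\|P(u_\xi-w_\xi)\|_\infty+\|z_\xi\|_\infty\le C\eta .
\end{equation}
The map $\xi\mapsto u_\xi$ is injective and $C^1$. If $k\ge1$ and $\xi$ is an interior critical point of $\Phi(\xi)=J(u_\xi)$, then $u_\xi$ is a positive solution of $Pu=u^q$.
\end{lemma}

\begin{proof}
Write $w=w_\xi$ and $u=w+\phi$. The problem is
\[
(1-\Pi)(P-qw^{q-1})\phi=(1-\Pi)\big(w^q-Pw+R(\phi)\big),\qquad\Pi\phi=-\Pi w,
\]
where $R(\phi)=(w+\phi)_+^q-w^q-qw^{q-1}\phi$. The Lipschitz constant of $R$ is uniformly small on small balls of $L^\infty$. By Lemma \ref{linear} and \eqref{err}, the contraction principle gives a unique solution in a ball of fixed radius, and it satisfies \eqref{small}.

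Write $z_\xi=\sum_xZ_{x,a_x}$. The equations $Pu-u_+^q=\sum_xZ_{x,a_x}$ and $d\bar u_x=0$, $x\in\xi$, form a $C^1$ system for $(u,(a_x))\in W^{4,2n}\times\re^{nk}$. Its linearization is Fredholm of index $0$ and is injective by Lemma \ref{linear}. So $u_\xi$ is $C^1$ in $\xi$.

In normal coordinates at $x\in\xi$, the function $\bar u_\xi$ is $C^2$-close to $\zeta*U$ on the unit ball. By \eqref{gam} there is a fixed $r_0>0$ such that $x$ is the only critical point of $\bar u_\xi$ in $B(x,r_0)$, and it is nondegenerate. If $u_\xi=u_{\xi'}$, then $\|w_\xi-w_{\xi'}\|_\infty\le C\eta$. So each point of either set is within $r_0$ of a point of the other. Both points are critical for $\bar u_\xi$, hence $\xi=\xi'$.

Finally, move one point $x\in\xi$ with velocity $b$, and let $\dot u$ be the derivative of $u_\xi$. Differentiating the constraints gives $\int\dot uZ_{y,a}=0$ for $y\in\xi\setminus\{x\}$, and $\int\dot uZ_{x,a}=-\nabla^2\bar u_\xi(x)(a,b)$. Hence
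\[
\dot\Phi=\int z_\xi\dot u=-\nabla^2\bar u_\xi(x)(a_x,b).
\]
At a critical point all $a_x$ vanish. Then $Pu_\xi=(u_\xi)_+^q$, and $u_\xi>0$ by elliptic regularity and (P2).
\end{proof}

Let $E=\big(\frac12-\frac1{q+1}\big)\int_{\re^n}U^{q+1}>0$. The next lemma measures the effect of adding one peak. Its error term does not depend on $k$.

\begin{lemma}\label{add}
There are numbers $e_1=C\rho^n\eta^2$ and $e_2=C^{-1}U(\rho+1)$ such that, if $\xi\in\mathcal X_k$ and $\xi'=\xi\cup\{p\}\in\mathcal X_{k+1}$, then
\begin{enumerate}
\item[(i)] $\Phi(\xi')\le\Phi(\xi)+E+e_1$;
\item[(ii)] $\Phi(\xi')\le\Phi(\xi)+E+e_1-e_2$ if $d(p,\xi)=\rho$;
\item[(iii)] $\Phi(\xi')\ge\Phi(\xi)+E-e_1$ if $d(p,\xi)\ge5\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=u_\xi$, and let primes refer to $\xi'$. Put $\psi=u'-u-U_p$. By \eqref{small}, $\psi$ and $P\psi$ are $O(\eta)$. Define
\[
V=q(w')^{q-1}\ \text{ on }B(p,3\rho),\qquad V=q\int_0^1(u+t\psi)_+^{q-1}dt\ \text{ elsewhere}.
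\]
Then $\|V-q(w')^{q-1}\|_\infty\le\nu$. The function $(P-V)\psi-(z'-z)$ is $O(\eta)$ and vanishes outside $B(p,3\rho)$, and $z'-z\in\mathcal Z_{\xi'}$. Also $\Pi'\psi=-\Pi'u-\Pi'U_p$ is $O(\eta)$ and is supported in $B(p,4\rho)$. The $L^2$ case of Lemma \ref{linear} yields
\[
\|\psi\|_2+\|P\psi\|_2\le C\rho^{n/2}\eta .
\]
Moreover $dJ(u')\psi=\int z'\,\Pi'\psi=O(\rho^n\eta^2)$. Taylor's formula at $u'$ now gives $J(u+U_p)=J(u')+O(\rho^n\eta^2)$.

By \eqref{err}, $J(U_p)=E+O(\rho^n\eta^2)$ and $\int uPU_p=\int uU_p^q+O(\rho^n\eta^2)$. Expanding $J(u+U_p)$ we obtain
\[
\Phi(\xi')=\Phi(\xi)+E-\int G(U_p,u)+O(\rho^n\eta^2),\qquad G(a,t)=f(a+t)-f(a)-a^qt-f(t).
\]
For $a\ge0$ we have $G\ge0$. This follows from convexity when $t\le0$, and from $(a+t)^q\ge a^q+t^q$ when $t\ge0$. So (i) holds.

Note that $G(0,t)=0$ and $\partial_aG(a,t)=(a+t)_+^q-a^q-qa^{q-1}t$. Suppose $x\in\xi$ and $d(x,p)=\rho$. On $B(x,1)$ we have $U(1)/2\le u\le C$, and $U_p$ is small. Hence $G(U_p,u)\ge C^{-1}U_p\ge C^{-1}U(\rho+1)$ there, which gives (ii).

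For bounded arguments, $G(a,t)\le C\min(a,t^2)$. If $d(p,\xi)\ge5\rho$, then $|u|\le C\eta$ on $B(p,2\rho)$, while $U_p\le C\eta^2$ outside this ball. So $\int G(U_p,u)\le C\rho^n\eta^2$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $\ell=\lfloor e_2/(5e_1)\rfloor$. Since $s\bar q>1$, \eqref{decay} shows that $\ell$ grows exponentially with $\rho$. Choose $\kappa>0$, depending only on $(M,g)$, so that $K=\lfloor\kappa(\rho\ep_j)^{-n}\rfloor$ balls of radius $20\rho$ cannot cover $M$. For $k\le K$ let $\mathbf m_k=\max_{\mathcal X_k}\Phi$, with $\mathbf m_0=0$. Lemma \ref{add} gives
\begin{equation}\label{mk}
|\mathbf m_{k+1}-\mathbf m_k-E|\le e_1\qquad(0\le k<K).
\end{equation}
For $2\ell\le k\le K$ put $a_k=\mathbf m_{k-2\ell}+2\ell(E-e_1)$. By \eqref{mk}, $a_k\le\mathbf m_k<a_k+e_2$. As $e_1+e_2<E$, the intervals $[a_k,\mathbf m_k]$ are pairwise disjoint. If two points of $\xi\in\mathcal X_k$ are at distance exactly $\rho$, then Lemma \ref{add}(ii) gives
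\[
\Phi(\xi)\le\mathbf m_{k-1}+E+e_1-e_2\le a_k+4\ell e_1-e_2\le a_k-e_1 .
\]
So $\{\Phi\ge a_k-e_1/2\}$ is a compact subset of the interior of $\mathcal X_k$. We regard this interior as an open subset of the connected manifold $\mathcal C_k$ of all $k$-element subsets of $M$.

We claim that $\{\Phi\ge a_k\}$ has category at least $\ell+1$ in $\mathcal C_k$. Let $\xi_0$ be a maximizer in $\mathcal X_{k-2\ell}$. Choose points $p_1,\dots,p_\ell$ at distance at least $20\rho$ from $\xi_0$ and from each other, and a unit circle $S_i$ in a $2$-plane of $T_{p_i}M$. The configurations
\[
\xi_0\cup\bigcup_{i=1}^\ell\{\exp_{p_i}(3\rho v_i),\ \exp_{p_i}(-3\rho v_i)\},\qquad v_i\in S_i,
\]
form a torus $\mathbb T=\prod_i(S_i/\pm)$. Applying Lemma \ref{add}(iii) $2\ell$ times gives $\Phi\ge a_k$ on $\mathbb T$.

Suppose $\mathbb T$ is covered by open sets $O_1,\dots,O_\ell$, each contractible in $\mathcal C_k$. A loop in $\mathbb T\cap O_i$ induces the trivial permutation of the $k$ points. It therefore winds an even number of times around the $i$-th factor. So the $i$-th generator $x_i$ of $H^1(\mathbb T;\mathbb Z_2)$ vanishes on $\mathbb T\cap O_i$. Then $x_1\smile\cdots\smile x_\ell=0$, which is false. This proves the claim. (For related estimates on configuration spaces see \cite{Ka}.)

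We now apply the Lusternik--Schnirelmann theorem \cite{Pa}. For $1\le i\le\ell+1$, let $c_i$ be the supremum of $\min_Y\Phi$ over compact $Y\subset\mathcal X_k$ of category at least $i$ in $\mathcal C_k$. These numbers lie in $[a_k,\mathbf m_k]$ and are critical values. If $N_0+2$ of them coincide, the critical set at that level has category at least $N_0+2$, and so has covering dimension greater than $N_0$. In that case Lemma \ref{red} gives the second alternative of the theorem.

Otherwise each interval $[a_k,\mathbf m_k]$ contains at least $(\ell+1)/(N_0+1)$ critical values. For large $j$ the total number is at least
\[
\frac{(K-2\ell+1)(\ell+1)}{N_0+1}\ge\frac{\kappa\,\ell}{2(N_0+1)\rho^n}\,\ep_j^{-n}.
\]
Since $\ell/\rho^n\to\infty$, we can fix $\rho$ so that the coefficient exceeds $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that for some $A$ the statement fails along $(\alpha_j,\beta_j)$, with $\alpha_j\to\infty$. In the notation of \eqref{fact}, put $\ep_j^{-2}=c_j\ge\theta\alpha_j/4$ and $\tau_j=c_j/d_j\in[\theta/4,1]$. We may assume $\tau_j\to\tau$. Equation \eqref{P} is $P_ju=u^q$ with $P_j=(1-\Delta_{g_j})(1-\tau_j\Delta_{g_j})$, and (P1), (P2) hold.

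Apply Theorem \ref{gen} with $(4/\theta)^{n/2}A$ and $N_0=n(n+1)/2$. Solutions that differ by an isometry have the same energy, so the first alternative contradicts our assumption. The orbits of the isometry group in $C(M)$ are compact manifolds of dimension at most $N_0$. A finite union of them also has dimension at most $N_0$. So the second alternative gives infinitely many inequivalent solutions, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\delta_j\to0$, $N=n+m$ and $q=p(N)<p^*$. We work with the homothetic metrics $\g_j=\delta_j^{-1}g+g_X$. By \eqref{Q}, $P_{\g_j}$ preserves functions of $M$. On them it equals
\[
\Delta_{g/\delta_j}^2-\alpha_0\Delta_{g/\delta_j}+\beta_0
\]
plus a second order operator whose coefficients tend to $0$ in normal coordinates for $g/\delta_j$. The constants are computed in the Appendix and satisfy $\alpha_0^2>4\beta_0>0$. Write $\alpha_0=c+d$, $\beta_0=cd$, $0<c<d$. Then $P_j=\beta_0^{-1}P_{\g_j}$ satisfies (P1) with $\ep_j^2=\delta_j/c$ and $\tau=c/d$.

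For large $j$ both $\scal_{\g_j}$ and $Q_{\g_j}$ are positive. Property (P2) then follows from \cite[Theorem A]{GM}: on a closed manifold of dimension at least $5$ with $\scal\ge0$, $Q\ge0$ and $Q\not\equiv0$, a $C^4$ function with $P_\g u\ge0$ is positive or identically zero.

Each positive solution gives a metric $u^{4/(N-4)}\g_j$ with $Q=2\beta_0/(N-4)$ and with volume proportional to $J(u)$. Two such metrics are homothetic only if they are isometric. In that case they have the same energy and lie in one orbit of the conformal group of $\g_j$. Since $M\times X$ is not a sphere, this group is compact by the Ferrand--Obata theorem \cite{Fe}, so its dimension is at most $N_0=N(N+1)/2$. As before, Theorem \ref{gen} gives $\mathcal N(\delta_j)\ge A\ep_j^{-n}$ for any $A$ and all large $j$.
\end{proof}

\section{Appendix}

We check the inequalities for $\alpha_0$ and $\beta_0$; they also appear in \cite[Section 2]{APR}. If $\mathrm{Ric}_{g_X}=\Lambda g_X$ with $\Lambda>0$, then \eqref{Q} gives
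\[
\alpha_0=\frac{(N^2-4N+8)\,m\Lambda}{2(N-1)(N-2)},\qquad
\beta_0=\frac{(N-4)\,m\Lambda^2\,B_m}{16(N-1)^2(N-2)^2},
\]
where $B_m=m(N^3-4N^2+16N-16)-16(N-1)^2$. For $m\ge3$ and $N\ge5$ we have $B_m\ge B_3=(N-4)^2(3N-4)>0$. For $N\ge9$ we have $B_2=2N(N-4)(N-8)-48>0$. So $\beta_0>0$ in the cases of Theorem \ref{C}. Finally,
\[
\alpha_0^2-4\beta_0=\frac{4m\Lambda^2\big(Nm+(N-4)(N-1)^2\big)}{(N-1)^2(N-2)^2}>0 .
\]

\end{document}
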